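\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\re}{Re}

\title{Domain Markov fields without harmonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

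\begin{document}
\maketitle

\begin{abstract}
The known characterizations of the Gaussian free field by its domain Markov property assume that boundary data are extended harmonically. Aru and Powell asked whether this can be relaxed. We show that for conformally invariant fields, in any dimension $d\ge2$, it is enough that the extension be continuous. Continuity cannot be weakened to local boundedness: we construct a non-Gaussian, conformally invariant, domain Markov field in the plane whose extension is locally bounded and harmonic off a closed set of zero area. Without conformal invariance there are non-Gaussian examples with H\"older extension in every dimension $d\ge 2$.
\end{abstract}

\section{Introduction}

Markov random fields in the continuum go back to Euclidean field theory \cite{Nel}. Since Schramm's discovery of SLE \cite{Sch}, a Markov property combined with a symmetry has also become a way of identifying random objects. Sheffield and Werner characterized the simple conformal loop ensembles in this way \cite{SW}, and Angel and Ray classified half planar maps \cite{AR}. This paper concerns the corresponding problem for random distributions.

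Recall that the {\bf Gaussian free field} (GFF) in a domain $D$ is the centred Gaussian distribution whose covariance is the Dirichlet Green function $G_D$. Given its values outside a subdomain $U$, the field in $U$ is an independent GFF in $U$ plus the harmonic extension of the values on $\partial U$. Berestycki, Powell and Ray \cite{BPR1,BPR2} proved that this property and conformal invariance characterize the planar GFF, subject to moment and boundary conditions. Aru and Powell \cite{AP} treated all dimensions, using only balls and scaling. Aru and Woessner \cite{AW} weakened the independence to a condition of martingale type.

In all of these theorems the Laplacian is part of the hypothesis, since the extension is assumed to be harmonic. There is no counterpart to this assumption for SLE or for half planar maps. Aru and Powell ask whether it can be relaxed, and note that this seems difficult with their method (see the comments following the main theorem of \cite{AP}). Our aim is to answer this question. We begin with the definitions.

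\subsection{Conformally invariant and domain Markov fields}

Let $\B$ be the open unit ball of $\R^d$, $d\ge2$. A {\bf field} is a random distribution $h$ on $\R^d$, supported in $\overline\B$, such that $(h,f)$ is centred and has finite variance for every smooth $f$. A M\"obius map $\psi$ with no pole in $\overline\B$ acts on distributions supported there by
\[
(\psi_*u,f)=\big(u,|\psi'|^{1+d/2}f\circ\psi\big).
\]
For functions this reads $(\psi_*u)(\psi(x))=|\psi'(x)|^{1-d/2}u(x)$. For a ball $B=a+r\B$, we write $T_B$ for the action of $x\mapsto a+rx$. A field is {\bf M\"obius invariant} if $\psi_*h$ has the law of $h$ whenever $\psi$ preserves $\B$ and orientation. For $d\ge3$ this is conformal invariance, and for $d=2$ it is the only part of conformal invariance that our classification uses.

\begin{defn}\label{def:dm}
A field $h$ is {\bf domain Markov} if for every ball $B\subset\B$ we can write $h=h_B+\varphi_B$, where
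\begin{enumerate}
\item[(i)] $h_B$ is independent of $\varphi_B$ and has the law of $T_Bh$;
\item[(ii)] $\varphi_B$ is a.s.\ a measurable function of the restriction of $h$ to $\R^d\setminus\overline B$.
\end{enumerate}
The restriction of $\varphi_B$ to $B$ is called the {\bf extension}. It is {\bf local} if, for every open $W\supset\overline B$, it is a.s.\ a measurable function of the restriction of $h$ to $W\setminus\overline B$.
\end{defn}

This is the definition of \cite{AP}, with (ii) in place of harmonicity. It says that given the field outside $B$, the field inside is a shifted copy of the original one. A local extension is a function of the boundary data alone. We say that the extension is continuous, analytic, etc.\ if this holds a.s.\ for every $B$.

\subsection{Main results}

Our first result shows that harmonicity can be deduced from regularity.

\begin{thm}\label{thm:main}
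Let $d\ge2$ and let $h$ be a domain Markov field. Assume one of the following.
\begin{enumerate}
\item[(a)] $h$ is M\"obius invariant and its extension is continuous.
\item[(b)] $h$ is rotation invariant, its extension is real analytic, and $(h,1)$ is not a.s.\ zero.
\end{enumerate}
Then $h$ has the law of a constant multiple of the GFF in $\B$.
\end{thm}

The extension is not assumed to be local, or to depend linearly on the field. No boundary condition is imposed other than the support of $h$.

By analogy with SLE, one might expect that full conformal invariance makes continuity unnecessary. Our second result shows that it does not.

\begin{thm}\label{thm:loops}
There are symmetric, non-Gaussian random distributions $h^D$ on $\C$, indexed by the bounded simply connected domains $D$ and supported in $\overline D$, with the following properties.
\begin{enumerate}
\item[(i)] If $\psi:D\to D'$ is a conformal bijection, then $h^{D'}\circ\psi$ and $h^D$ have the same law as distributions in $D$.
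\item[(ii)] Each $(h^D,f)$ has moments of all orders, and
\[
\E(h^D,f)^2\le C\iint G_D(z,w)|f(z)||f(w)|\,dz\,dw .
\]
\item[(iii)] For every Jordan domain $U\subset D$ we have $h^D=h_U+\varphi_U$, where $h_U$ is independent of $\varphi_U$ and has the law of $h^U$. For every connected open $W\supset\overline U$, the restriction of $\varphi_U$ to $W$ is a.s.\ a measurable function of the restriction of $h^D$ to $W\setminus\overline U$.
\item[(iv)] In $U$, the distribution $\varphi_U$ is a.s.\ a locally bounded function, harmonic off a relatively closed set of zero area.
\end{enumerate}
Moreover, for the unit disc $\D$, the field $h^\D$ is M\"obius invariant and domain Markov, with local extension.
\end{thm}

The zero boundary conditions of \cite{BPR1,BPR2,AP} involve only non-negative test functions, so by (ii) these fields inherit them from the GFF. Thus harmonicity is the only hypothesis of those papers which fails, and it fails only on a null set.

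Finally, M\"obius invariance in Theorem~\ref{thm:main}(a) cannot be reduced to rotation invariance.

\begin{thm}\label{thm:spheres}
For every $d\ge2$ there is a non-Gaussian, rotation invariant, domain Markov field whose extension is local and locally H\"older continuous. It has moments of all orders and satisfies the zero boundary condition of \cite{AP}. That is, $\E(h,f_n)^2\to0$ whenever the $f_n\ge0$ have bounded mass, have supports tending to $\partial\B$, and are bounded by a fixed multiple of their radial averages.
\end{thm}

We do not know whether there is such a field with smooth extension.

\subsection{Other forms of the Markov property}

If (ii) is removed from Definition~\ref{def:dm}, non-Gaussian examples are easy to find. One may add up the indicators of the interiors of the loops of a loop soup, with independent signs. These are the layering fields of Freivogel and Kleban \cite{FK} and of Camia, Gandolfi and Kleban \cite{CGK}. Here $\varphi_B$ comes from the loops which leave $B$, and it is not clear that the field outside $B$ determines it. Our examples are built on these fields and on random ball models (see \cite{BEK}). What we add is a choice of summands which can provably be read off from their sum.

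If (ii) is kept, but neither locality nor M\"obius invariance is required, there is a simple Gaussian example: the GFF conditioned on $(h,1)=0$. Its extension has constant Laplacian, and depends on the total mass of $h$ outside $B$. This is the reason for the last condition in Theorem~\ref{thm:main}(b).

Other conformally invariant fields include the nesting fields of \cite{MWW} and the loop soup fields of \cite{JLQ}. They are tied to conformal loop ensembles. As is pointed out for the former in \cite{BPR1}, the resulting Markov property is not the additive one considered here.

\subsection{Peeling}

The proof of Theorem~\ref{thm:main} follows the strategy of Angel and Ray \cite{AR}. They assume nothing about the law of a single peeling step. The domain Markov property makes the steps i.i.d., and their law is then found by comparing different ways of exploring the same map.

We peel a field by shrinking the ball. The steps are i.i.d.\ up to scaling and can be made arbitrarily small, so they consist of a Gaussian part and a Poisson process of {\bf jumps}, each jump being a distribution. (Similar structures appear for loops in \cite{SW} and for circle averages in \cite{BPR1}.) All explorations must see the same measure $\nu$ on jumps. If the extension is continuous, then so are the jumps, and the macroscopic jumps have finite mass. On the other hand, a M\"obius map which magnifies a point at the edge of a jump keeps it macroscopic and squeezes its bulk. Comparing explorations, we find that every scale of squeezing carries mass bounded from below. Hence $\nu=0$.

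This argument also shows what a counterexample should look like: a jump must look the same when its edge is magnified. In \cite{AR}, uniqueness fails when self-loops are allowed, because they can be filled with arbitrary maps. Here we fill each loop of a loop soup with an automorphic function. We choose the function so that any arc of its set of discontinuities determines the whole loop by analytic continuation.

\paragraph{Organization}
Section~\ref{sec:prelim} collects facts on infinitely divisible laws and on random loops. We prove Theorem~\ref{thm:main} in Section~\ref{sec:class}, and Theorems~\ref{thm:loops} and~\ref{thm:spheres} in Section~\ref{sec:soups}. These two sections are independent. The positive constants $c,C$ may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{Infinitely divisible laws}

Let $\cH$ be a Sobolev space $H^{-s}(\R^d)$, and let $X$ be a centred, square integrable random element of $\cH$. We use two classical facts \cite[Chapter VI]{Par}. First, suppose that for every $\delta>0$ the law of $X$ is that of a finite sum of independent terms, each with mean square norm at most $\delta$. Then $X$ is infinitely divisible. Second, an infinitely divisible $X$ has a unique representation
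\begin{equation}\label{eq:LK}
\E e^{i(X,f)}=\exp\Big(-\tfrac12Q(f)+\int\big(e^{i(u,f)}-1-i(u,f)\big)\,m(du)\Big).
\end{equation}
Here $Q$ is a Gaussian covariance, and the {\bf L\'evy measure} $m$ on $\cH\setminus\{0\}$ satisfies $\int\|u\|^2dm<\infty$. In particular $\int(u,f)^2dm\le\E(X,f)^2$.

The next lemma is of a standard kind; compare the transfer of regularity in \cite{Ros}.

\begin{lem}\label{lem:id}
Let $X$ satisfy \eqref{eq:LK}.
\begin{enumerate}
\item[(i)] If $0<m(A)<\infty$, and $J$ has law $m(\cdot\,|A)$ and is independent of $X$, then the law of $X+J$ is absolutely continuous with respect to that of $X$.
\item[(ii)] A Borel linear subspace which a.s.\ contains $X$ carries $m$.
\item[(iii)] If $X$ is a.s.\ continuous in a ball $B$, then $m(\sup_K|u|>\eps)<\infty$ for every compact $K\subset B$ and $\eps>0$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:LK} we may write $X=X_0+J_1+\dots+J_N$ with everything independent, where the $J_i$ have law $m(\cdot\,|A)$ and $N$ is Poisson with mean $m(A)$. Adding $J$ replaces $N$ by $N+1$, which gives (i). For (ii), note that by (i) both $X$ and $X+J$ lie in the subspace, and hence so does $J$.

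For (iii), subtracting an independent copy, we may assume that $X$ and $m$ are symmetric. Put $\|u\|_*=\sup_K|u-\chi*u|$, where the mollifier $\chi$ is chosen so that $\P(\|X\|_*>\eps/2)\le1/4$. Let $A\subset\{\|u\|_*>\eps/2\}$ be symmetric with finite mass. Given $N\ge1$, the variables $X$ and $2J_1-X$ have the same law, and at least one of them has seminorm greater than $\eps/2$. Thus $1-e^{-m(A)}\le1/2$, and so $m(\|u\|_*>\eps/2)\le\log2$. Since $\|\chi*u\|_\infty\le C\|u\|$, also $m(\|\chi*u\|_\infty>\eps/2)<\infty$.
\end{proof}

\subsection{The measure on self-avoiding loops}

Let $\ell_0$ be the outer boundary of a planar Brownian bridge from $0$ to $0$ of duration $1$. Define
\begin{equation}\label{eq:mu}
\mu(\cdot)=\int_\C dz\int_0^\infty\frac{dt}{2\pi t^2}\,\P\big(z+\sqrt t\,\ell_0\in\cdot\big),
\end{equation}
and let $\mu_D$ be its restriction to loops in $D$. We write $\CR$ for the conformal radius.

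\begin{prop}[\cite{LW,Wer}]\label{prop:werner}
The measure $\mu$ is carried by Jordan curves. A conformal bijection $D\to D'$ of simply connected domains maps $\mu_D$ to $\mu_{D'}$. For some constant $c_0$, and all bounded simply connected $U\subset D$ and $z\in U$,
\begin{equation}\label{eq:CR}
\mu_D(\ell\text{ surrounds }z,\ \ell\not\subset U)=c_0\log\frac{\CR(z,D)}{\CR(z,U)} .
\end{equation}
\end{prop}

We also need the loops to be thin. This follows from the usual disconnection argument (see \cite{BL}).

\begin{lem}\label{lem:points}
There is $\beta>0$ such that for all $\eta\le1$ and all $x_1,\dots,x_k$ with mutual distances greater than $2\eta^{2/3}$,
\[
\P\big(\dist(x_i,\ell_0)\le\eta\text{ for all }i\big)\le C_k\eta^{\beta k}.
\]
\end{lem}

\begin{proof}
On this event the bridge visits each disc $\overline B(x_i,\eta)$ and makes no circuit around it. By time reversal, at the cost of a factor $2^{k+1}$, we may assume that a given set of $\lceil k/2\rceil$ discs is visited by time $1/2$. On $[0,3/4]$ the bridge has density at most $4$ with respect to Brownian motion.

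Run a Brownian motion from its first visit to $\overline B(x_i,\eta)$ until it leaves $B(x_i,\eta^{2/3})$. Call this a failure if it takes time more than $1/4$, or if it makes no circuit around the smaller disc. The first has probability at most $2\eta^{4/3}$. Each dyadic annulus between the two circles gives a fixed positive chance of a circuit. Hence a failure has conditional probability at most $C\eta^{2\beta}$ for some $\beta>0$. Different discs use disjoint time intervals, so the strong Markov property gives the claim.
\end{proof}

By an {\bf arc} we mean a $C^2$ map $\gamma:[0,1]\to\C$ with non-vanishing derivative.

\begin{corollary}\label{cor:thin}
\begin{enumerate}
\item[(i)] For all $x\in\C$, $R>0$ and $\eta\le1$,
\[
\mu\big(R/2<\diam\ell\le R,\ \dist(x,\ell)\le\eta R\big)\le C\eta^{c}.
\]
In particular $\mu$-a.e.\ loop has zero area.
\item[(ii)] For $\mu$-a.e.\ $\ell$, the set $\{t:\gamma(t)\in\ell\}$ is null for every arc $\gamma$.
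\end{enumerate}
\end{corollary}

\begin{proof}
Let $\delta_0=\diam\ell_0$, which has Gaussian tails, and let $a(r)$ be the area of the $r$-neighbourhood of $\ell_0$. For $r\le1$, Lemma~\ref{lem:points} gives
\[
\E a(r)\le C\int\min(r^\beta,e^{-c|x|^2})\,dx\le Cr^{\beta/2}.
\]
Integrating over $z$ and then $t$ in \eqref{eq:mu}, the mass in (i) is at most
\[
C\,\E a(2\eta\delta_0)\le C\,\E a(\sqrt\eta)+C\,\E\big[\delta_0^2;\,2\delta_0>\eta^{-1/2}\big]\le C\eta^c .
\]

It suffices to prove (ii) for $\ell_0$. Fix $k>10/\beta$. Suppose that $I=\gamma^{-1}(\ell_0)$ has positive measure for some arc $\gamma$. Translation is continuous in $L^1$, so for every small $\eta$ there is a $t$ with $t+n\eta^{3/5}\in I$ for $n=0,\dots,k$. By Taylor's formula, for small $\eta$ there are then $a,b\in\eta^2\Z^2$ with $|a|\le1/\eta$ and $3\eta^{2/3}\le|b|\le1$, such that $\dist(a+nb,\ell_0)\le\eta$ for $n=1,\dots,k$. There are $O(\eta^{-10})$ pairs $(a,b)$, so this has probability $O(\eta^{\beta k-10})$. The Borel--Cantelli lemma along $\eta=2^{-j}$ completes the proof.
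\end{proof}

\section{Classification of fields with continuous extension}\label{sec:class}

Throughout this section $h$ is a domain Markov field.

\subsection{The law of a peeling step}

By the closed graph theorem, $f\mapsto(h,f)$ is continuous from $C^\infty(\R^d)$ to $L^2(\P)$. Thus for some $k$,
\begin{equation}\label{eq:order}
\E(h,f)^2\le C\|f\|_{C^k}^2 .
\end{equation}
In particular $\E|\hat h(\xi)|^2$ is continuous and grows at most polynomially. Fix $s>k+d/2$ and let $\cH=H^{-s}(\R^d)$. For a ball $B$ of radius $r$,
\[
v(r):=\E\|T_Bh\|^2=r^{d+2}\int(1+|\xi|^2)^{-s}\,\E|\hat h(r\xi)|^2\,d\xi .
\]
This is continuous on $[0,1]$, and $v(0)=0$.

Condition (ii) of Definition~\ref{def:dm} is used only through the following observation.

\begin{lem}\label{lem:shift}
Let $J$ be a random element of $\cH$ supported in $\overline B$. If the law of $\varphi_B+J$ is absolutely continuous with respect to that of $\varphi_B$, then $J=0$ a.s.
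\end{lem}

\begin{proof}
Off $\overline B$ we have $h=\varphi_B$, so a measurable map a.s.\ recovers $\varphi_B$ from its own restriction to $\R^d\setminus\overline B$. By absolute continuity the same map recovers $\varphi_B+J$. The two restrictions are equal.
\end{proof}

\begin{prop}\label{prop:peel}
The field $h$ is infinitely divisible, and so is $\varphi_B$ for every $B\Subset\B$. Their L\'evy measures $\nu$ and $\nu'_B$ satisfy
\begin{equation}\label{eq:restr}
T_B\nu=\nu|_{\{\supp u\subset\overline B\}},\qquad
\nu'_B=\nu|_{\{\supp u\not\subset\overline B\}} .
\end{equation}
\end{prop}

\begin{proof}
For $z\in\B$ and $0<t\le1$, put $B(t)=z+t(\B-z)$. Every $B\Subset\B$ is of this form, and $T_{B(t)}T_{B(t')}=T_{B(tt')}$. Peeling $n$ times, we find that $h$ has the law of the independent sum
\[
\sum_{i=0}^{n-1}T_{B(t^i)}\varphi^{(i)}+T_{B(t^n)}h,
\]
where the $\varphi^{(i)}$ are copies of $\varphi_{B(t)}$. The $i$th term has mean square norm $v(t^i)-v(t^{i+1})$. Letting $t\to1$ and $t^n\to0$ shows that $h$ is infinitely divisible.

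In particular the characteristic functional of $h$ has no zeros. Hence the sum of the first $n$ terms has the law of $\varphi_{B(t^n)}$. Letting $n\to\infty$ with $t^n$ fixed shows that $\varphi_B$ is infinitely divisible.

Uniqueness in \eqref{eq:LK} now gives $\nu=T_B\nu+\nu_B'$. By Lemma~\ref{lem:id}(ii), $T_B\nu$ is carried by distributions supported in $\overline B$. By Lemmas~\ref{lem:id}(i) and~\ref{lem:shift}, $\nu'_B$ gives these no mass.
\end{proof}

\begin{lem}\label{lem:regular}
If the extension is continuous, then $\nu$-a.e.\ $u$ is a continuous function on $\R^d$, and for all $\eps,\delta>0$,
\begin{equation}\label{eq:finite}
\nu\big(\|u\|_\infty>\eps,\ \diam\supp u>\delta\big)<\infty .
\end{equation}
If the extension is real analytic, then $\nu=0$.
\end{lem}

\begin{proof}
By \eqref{eq:restr} with $B=\frac12\B$, it is enough to consider jumps supported in $\frac12\overline\B$.

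We first exclude jumps supported at a single point. Let $f\in C_c^\infty(\B)$. For small $r$, a partition of unity writes $f$ as a sum of $O(r^{-d})$ functions $f_i$, supported in balls $B_i=a_i+r\B\Subset\B$ with bounded overlap, such that the $f_i(a_i+r\,\cdot)$ are bounded in $C^k$. If $u$ is supported at a point, then
\[
(u,f)^2\le C\sum_i(u,f_i)^2\,1_{\{\supp u\subset\overline{B_i}\}} .
\]
By \eqref{eq:restr} and \eqref{eq:order}, the $\nu$-integral of the $i$th term is at most $\E(T_{B_i}h,f_i)^2\le Cr^{d+2}$. The total is $O(r^2)$. So $(u,f)=0$ for a.e.\ such $u$, and as $f$ is arbitrary these jumps have zero mass.

Now fix $\delta<1/2$, and cover $\frac12\overline\B$ by finitely many balls $B(x_i,\delta/4)$ centred in it. Let $B_i=B(x_i,\delta/2)$. On $\{\diam\supp u>\delta\}$ the measure $\nu$ agrees with each $\nu'_{B_i}$. The distributions which are continuous in $B_i$ form a Borel subspace of $\cH$. By Lemma~\ref{lem:id}(ii), a.e.\ such $u$ is continuous in every $B_i$, and hence on $\R^d$. Lemma~\ref{lem:id}(iii) gives \eqref{eq:finite}. In the analytic case the same argument shows that $u$ is analytic on $\R^d$, which is impossible for a non-zero function of compact support.
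\end{proof}

\subsection{Absence of jumps}

\begin{prop}\label{prop:nojumps}
If $h$ is M\"obius invariant and its extension is continuous, then $\nu=0$.
\end{prop}

\begin{proof}
Suppose that $\nu\ne0$. By Lemma~\ref{lem:regular}, $\nu$ is a $\sigma$-finite Borel measure on the Polish space $\mathcal C$ of non-zero continuous functions vanishing off $\B$, with the uniform topology. By uniqueness in \eqref{eq:LK}, it is M\"obius invariant. We shall contradict \eqref{eq:finite}.

\medskip\noindent{\em Jumps which come close to a boundary point.}
Let $\rad(u)=\max\{|x|:x\in\supp u\}$, and let $u^*=T_{\rad(u)\B}^{-1}u$. Choose a compact $K\subset\mathcal C$ with $\nu(u^*\in K)>0$, and set
\[
M(t)=\nu\big(u^*\in K,\ \rad(u)>e^{-t}\big)\in[0,\infty].
\]
Applying \eqref{eq:restr} to concentric balls gives $M(t+t')=M(t)+M(t')$. Hence $M(t)\ge ct$.

Let $K'\subset\mathcal C$ be the compact set of all rotations of the functions $T_{r\B}u$, for $u\in K$ and $r\in[\frac12,1]$. For small $\eta$, the jumps in $K'$ with $\rad(u)>1-\eta/2$ have mass at least $c\eta$. The shell $\{1-\eta/2<|x|\le1\}$ is covered by $O(\eta^{1-d})$ balls of radius $\eta$ centred on $\partial\B$. Fix $e\in\partial\B$. By rotation invariance,
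\begin{equation}\label{eq:A}
\nu(A_\eta)\ge c\eta^d,\qquad\text{where }A_\eta=\{u\in K':\supp u\cap B(e,\eta)\ne\emptyset\}.
\end{equation}

\medskip\noindent{\em Magnifying that point.}
Let $a=1-2\eta$, and let $\psi=\psi^\eta$ be the hyperbolic translation of $\B$ which fixes $\pm e$ and sends $ae$ to $0$. Then
\[
|\psi'(x)|=\frac{1-a^2}{|ax-e|^2},\qquad
|\psi(x)-\psi(y)|^2=|\psi'(x)|\,|\psi'(y)|\,|x-y|^2 .
\]
In particular, for $x,y\in\overline\B$,
\begin{equation}\label{eq:psi}
|\psi(x)+e|=\frac{2\eta|x+e|}{|ax-e|},\qquad|\psi(x)-\psi(y)|\ge\frac\eta2|x-y| .
\end{equation}
For $u\in K'$ we have $(\psi_*u)\circ\psi=(1-a^2)^{1-d/2}w$, where $w(x)=|ax-e|^{d-2}u(x)$. As $u$ ranges over $K'$ and $a$ over $[\frac12,1]$, these $w$ form a compact subset of $\mathcal C$. Write $S(w)=\{|w|\ge\frac12\|w\|_\infty\}$. By equicontinuity there is $\rho>0$ such that, for all these $w$, we have $\|w\|_\infty>\rho$, and $S(w)$ contains a ball of radius $\rho$ and lies in $(1-\rho)\B$.

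Now let $u\in A_\eta$ and $\tilde u=\psi_*u$. Then $S(\tilde u)=\psi(S(w))$. By \eqref{eq:psi} there is $C_1\ge1$, independent of $u$ and $\eta$, such that
\begin{equation}\label{eq:bulk}
S(\tilde u)\subset B(-e,C_1\eta),\qquad\diam S(\tilde u)\ge\eta/C_1 .
\end{equation}
On the other hand, a point $x\in\supp u\cap B(e,\eta)$ has $|ax-e|\le3\eta$, so that $|\psi(x)+e|\ge1$. Thus for small $\eta$,
\begin{equation}\label{eq:macro}
\|\tilde u\|_\infty>\rho,\qquad\diam\supp\tilde u>1/2 .
\end{equation}

\medskip\noindent{\em Translating.}
Let $\tau_y$ denote translation by $y$. By \eqref{eq:restr}, the measure $T_{2\B}\nu$ dominates $\tau_y\nu$ for every $y\in\B$. By \eqref{eq:A} and M\"obius invariance, it therefore gives mass at least $c\eta^d$ to each set $\tau_y\psi^\eta_*A_\eta$. Take $\eta=(3C_1^2)^{-n}$ for all large $n$, and $y\in\B\cap2C_1\eta\Z^d$. By \eqref{eq:bulk} all these sets are disjoint. For each $n$ there are at least $c\eta^{-d}$ of them, so their union has infinite mass. Every function in the union satisfies \eqref{eq:macro}. After rescaling by $2$, this contradicts \eqref{eq:finite}.
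\end{proof}

\subsection{Gaussian fields}

It remains to identify the covariance. We use a spectral argument, as for stationary self-similar fields \cite{Dob}, but apply it to the Cameron--Martin norm. See \cite{Bog} for background.

\begin{prop}\label{prop:gauss}
If $\nu=0$, the field $h$ is rotation invariant, and $(h,1)$ is not a.s.\ zero, then $h$ is a multiple of the GFF.
\end{prop}

\begin{proof}
For any ball $B$, let $\cM_B$ be the Cameron--Martin space of $T_Bh$. Its elements are supported in $\overline B$. For $B\Subset\B$, the variable $\varphi_B$ is Gaussian by \eqref{eq:restr}; call its Cameron--Martin space $\cM'_B$. By independence $\cM_\B=\cM_B+\cM'_B$, the squared norm being the minimum over decompositions of the sum of the squared norms. By Lemma~\ref{lem:shift}, no non-zero element of $\cM'_B$ is supported in $\overline B$. Hence, isometrically,
\begin{equation}\label{eq:CM}
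\cM_B=\{u\in\cM_\B:\supp u\subset\overline B\}.
\end{equation}
By scaling, the same holds for any pair of balls $B\Subset B'$. Thus $\cM=\bigcup_B\cM_B$ has an inner product $\langle\cdot,\cdot\rangle$, invariant under rotations and under all the $T_B$.

For $u\in\cM$, the map $y\mapsto\tau_yu$ has constant norm and is continuous in the sense of distributions. It is therefore weakly continuous, and hence norm continuous. It follows that $f*u\in\cM$ for $f\in C_c^\infty$, and that mollifications of $u$ converge to $u$ in norm. By Bochner's theorem, $\langle\tau_yu,u\rangle=\int e^{iy\cdot\xi}m_u(d\xi)$ for a finite measure $m_u$, and $m_{f*u}=|\hat f|^2m_u$. If $u,u'\in\cM\cap C_c^\infty$, we can compute $m_{u*u'}$ in two ways, and get
\begin{equation}\label{eq:swap}
|\hat u'|^2m_u=|\hat u|^2m_{u'} .
\end{equation}

The element $\E[(h,1)h]$ of $\cM$ has non-zero integral. Mollifying it gives $w\in\cM\cap C_c^\infty$ with $\int w=1$. Let $w_r=r^{-d}w(\cdot/r)\in\cM$, so that $\hat w_r\to1$ locally uniformly as $r\to0$. By \eqref{eq:swap}, the measures $|\hat w_r|^{-2}m_{w_r}$ on the sets $\{\hat w_r\ne0\}$ are restrictions of one locally finite measure $m$ on $\R^d$. It is the unique measure with $m_u=|\hat u|^2m$ for all $u\in\cM\cap C_c^\infty$.

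By uniqueness, $m$ is rotation invariant. Moreover $m_{T_{r\B}u}(A)=m_u(rA)$, while the Fourier transform of $T_{r\B}u$ is $r^{1+d/2}\hat u(r\xi)$. Hence $m(rA)=r^{d+2}m(A)$, and $m$ is a positive multiple of $|\xi|^2d\xi$. So for some $\sigma>0$,
\[
\langle u,u\rangle=\sigma^{-2}\int|\nabla u|^2
\]
for smooth $u\in\cM$, and by mollification for all $u\in\cM$.

Thus $\cM_\B$ is a closed subspace of $H_0^1(\B)$. If $f\in C_c^\infty(\B)$, then $f*w_r\in\cM_\B$ for small $r$ by \eqref{eq:CM}, and $f*w_r\to f$ in $H_0^1(\B)$. Therefore $\cM_\B=H^1_0(\B)$, and $h$ is $\sigma$ times a GFF.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both cases $\nu=0$, by Proposition~\ref{prop:nojumps} or Lemma~\ref{lem:regular}. In view of Proposition~\ref{prop:gauss}, we need only show that a M\"obius invariant field with $(h,1)=0$ a.s.\ is zero.

For such a field, $(h,|\psi'|^{1+d/2})=0$ a.s.\ for every $\psi$. So a.s.\ $h$ annihilates $x\mapsto|x-p|^{-d-2}$ for all $|p|>1$. Apply the Laplacian in $p$ repeatedly, using $\Delta|y|^{-t}=t(t+2-d)|y|^{-t-2}$. We find that $h$ annihilates $|x-p|^{-d-2-2n}$ for all $n\ge0$. By polynomial approximation it annihilates every smooth function of $|x-p|$, and in particular $e^{-|x-p|^2}$. The convolution of $h$ with a Gaussian is thus an analytic function vanishing for $|p|>1$. Hence $h=0$.
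\end{proof}

\section{Non-Gaussian fields}\label{sec:soups}

\subsection{Legible soups}

Both of our examples have the following form. Let $\nu$ be a measure on bounded functions $u$ on $\R^d$, invariant under $u\mapsto-u$. Each $u$ comes with a compact connected set $K_u=K_{-u}$ of positive diameter. It is real analytic off $K_u$, and vanishes on the unbounded component of the complement of $K_u$.

Given a bounded domain $D$, the {\bf soup} $\omega$ is a Poisson process with intensity $\nu|_{\{K_u\subset D\}}$. For $j\in\Z$ we always write $R=2^{-j}$. Let $\nu_j$ be the part of the intensity on which $R/2<\diam K_u\le R$. We assume that
\begin{equation}\label{eq:size}
\nu_j\text{ has mass at most }CR^{-d},\qquad\|u\|_\infty\le CR^{1-d/2}\quad\nu_j\text{-a.e.}
\end{equation}

Let $h_j$ be the sum of the finitely many $u\in\omega$ at scale $j$. For these, $|(u,f)|\le CR^{1+d/2}\|f\|_\infty$. Hence $\E(h_j,f)^2\le CR^2\|f\|_\infty^2$, and $\E\|h_j\|^2_{H^{-d}}\le CR^2$. So $h=\sum_jh_j$ converges a.s.\ in $H^{-d}(\R^d)$, as does the sum over any fixed symmetric set of $u$'s. The variable $(h,f)$ is the $L^2$ Poisson integral of $(u,f)$, and does not depend on this particular division into scales. Its odd cumulants vanish, and its even cumulants are $\sum_j\int(u,f)^nd\nu_j<\infty$. Thus it has all moments, and $h$ is not Gaussian unless it is zero.

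For an open set $V$, let $\omega_V=\{u\in\omega:K_u\cap V\ne\emptyset\}$.

\begin{defn}
The soup is {\bf legible} if there is an almost sure set of configurations such that, for any $\omega,\omega'$ in this set and any open $V$, equality of their sums on $V$ implies $\omega_V=\omega'_V$.
\end{defn}

\begin{lem}\label{lem:legible}
Suppose that the soup is legible. Let $U\subset D$ be a ball, or a Jordan domain if $d=2$, with $\nu(K_u\subset\overline U,\ K_u\not\subset U)=0$. Let $h_U$ be the sum of the $u\in\omega$ with $K_u\subset U$, and let $\varphi_U=h-h_U$. Then:
\begin{enumerate}
\item[(i)] $h_U$ is the sum of a soup in $U$, and is independent of $\varphi_U$;
\item[(ii)] on each compact subset of $U$, only finitely many terms of $\varphi_U$ are non-zero;
\item[(iii)] for every connected open $W\supset\overline U$, the restriction of $\varphi_U$ to $W$ is a.s.\ a measurable function of the restriction of $h$ to $V=W\setminus\overline U$.
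\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the restriction property of Poisson processes. For (ii), if $K_u\not\subset U$ and $u(x)\ne0$ at some $x\in U$, then $\diam K_u\ge\dist(x,\partial U)$.

For (iii), let $u\in\omega\setminus\omega_V$. Since $K_u$ is connected, it either lies in $\overline U$ or misses $W$. In the first case $u$ is a.s.\ a term of $h_U$. In the second case $u$ is analytic in $W$, and vanishes there unless $\diam K_u\ge\diam W$. Hence on $W$,
\[
\varphi_U=\sum_{u\in\omega_V}u+g,
\]
where $g$ is a finite sum of analytic functions. On $V$ we have $\varphi_U=h$. So $h|_V$ determines first $\omega_V$, then $g|_V$, and then $g$ by analytic continuation.

It follows that two soups which are conditionally independent given $h|_V$ a.s.\ give the same $\varphi_U|_W$. This is the required measurability.
\end{proof}

\subsection{Decorated loops}

Let $d=2$. Fix a torsion-free cocompact lattice $\Lambda$ in the group $G$ of conformal automorphisms of $\D$. Choose $r_0<1$ so that the circle $\{|z|=r_0\}$ meets its image under each member of a finite generating set of $\Lambda$. The images of this circle under $\Lambda$ are distinct, their union is connected, and they accumulate at every point of $\partial\D$. Put
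\[
F_0(z)=(2+\re z)\,1_{\{|z|<r_0\}},\qquad F=\sum_{\lambda\in\Lambda}F_0\circ\lambda^{-1}.
\]
The sum is locally finite, and $F$ is bounded and $\Lambda$-invariant.

Sample a loop $\ell$ from $\mu$, and let $\psi_\ell$ be a Riemann map from $\D$ onto its interior $\Omega$. Let $\psi=\psi_\ell\circ g$, where $g\Lambda$ is distributed according to the invariant probability measure on $G/\Lambda$. Let $\zeta$ be an independent uniform sign, and define
\[
u=\zeta\,F\circ\psi^{-1}\ \text{ in }\Omega,\qquad u=0\ \text{ elsewhere}.
\]
Let $\nu$ be the resulting measure. The law of $u$ given $\ell$ does not depend on the choice of $\psi_\ell$. Hence $\nu$ inherits the conformal invariance of $\mu$.

The {\bf rings} of $u$ are the analytic Jordan curves $\Gamma=\psi\circ\lambda(\{|z|=r_0\})$, for $\lambda\in\Lambda$. For such a ring we write $\psi_\Gamma=\psi\circ\lambda$. Note that $u=\zeta F\circ\psi_\Gamma^{-1}$ for every ring. Let $K_u$ be the closure of the union of the rings, which is their union together with $\ell$. It is connected, and $u$ is harmonic off $K_u$. The bounds \eqref{eq:size} follow from \eqref{eq:mu}.

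We shall find the rings by measuring the discontinuity of $h$ across arcs. Since the rings are not known in advance, we need the small loops to be negligible on all arcs simultaneously.

\begin{lem}\label{lem:small}
Almost surely, for every arc $\gamma$,
\[
\sum_j\ \sup_{|w|\le1}\Big|\int_0^1h_j(\gamma(t)+w)\,dt\Big|<\infty .
\]
\end{lem}

\begin{proof}
Let $\osc_u(x,r)=\sup_{|y-x|\le r}|u(y)-u(x)|$. We claim that for all $x$ and all $\eta\le1/4$,
\begin{equation}\label{eq:osc}
\int|u(x)|\,d\nu_j\le C,\qquad\int\osc_u(x,\eta R)\,d\nu_j\le C\eta^c .
\end{equation}
The first bound follows from Corollary~\ref{cor:thin}(i) with $\eta=1$, which shows that the loops surrounding $x$ have bounded mass. For the second, the same corollary bounds the contribution of loops within distance $\sqrt\eta R$ of $x$. Any other loop contributes only if it surrounds $x$, and then $B(x,\eta R)$ has hyperbolic diameter $O(\sqrt\eta)$ in $\Omega$. Given $\ell$, the point $\psi^{-1}(x)$ is uniform on the compact surface $\Lambda\backslash\D$. On this surface $F$ is bounded, and has bounded gradient off finitely many smooth curves. So the mean oscillation given $\ell$ is $O(\sqrt\eta)$, which proves \eqref{eq:osc}.

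Let $j$ be large. Consider the $O(R^{-10})$ segments $L(t)=a+tb$, $t\in[0,1]$, with $a,b\in R^2\Z^2$, $|a|\le1/R$ and $R^{2/3}\le|b|\le1$. For such a segment put
\[
x_u=\int_0^1u(L(t))\,dt,\qquad y_u=\int_0^1\osc_u\big(L(t),R^{11/10}\big)\,dt .
\]
Let $X_L$ and $Y_L$ be the sums of these over the $u\in\omega$ at scale $j$. The integrands vanish unless $L(t)$ lies in a set of diameter at most $3R$, so $|x_u|,y_u\le CR^{1/3}$. With \eqref{eq:osc}, this gives
\[
\E X_L=0,\qquad\E Y_L\le CR^c,\qquad\int(x_u^2+y_u^2)\,d\nu_j\le CR^{1/3}.
\]
Take $\theta=R^{-1/6}$. The exponential formula for Poisson processes gives
\[
\log\E e^{\pm\theta X_L}=\int\big(e^{\pm\theta x_u}-1\mp\theta x_u\big)\,d\nu_j\le C\theta^2\int x_u^2\,d\nu_j\le C,
\]
and likewise for $Y_L-\E Y_L$. Each of $|X_L|$ and $Y_L-\E Y_L$ therefore exceeds $R^{1/10}$ with probability at most $C\exp(-R^{-1/15})$. By the Borel--Cantelli lemma, a.s.\ for all large $j$ and all $L$,
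\begin{equation}\label{eq:XY}
|X_L|+Y_L\le CR^c .
\end{equation}

Now let $\gamma$ be any arc, and let $n=\lceil R^{-3/5}\rceil$. Each piece $t\mapsto\gamma((i+t)/n)+w$, for $0\le i<n$, is within $O(R^{6/5})$ of an affine map whose speed is of order $R^{3/5}$. For large $j$, uniformly in $i$ and $|w|\le1$, it is therefore within $R^{11/10}$ of one of the segments $L$. The integral of $h_j$ along this piece is then at most $|X_L|+Y_L$ in absolute value. Averaging over $i$ and using \eqref{eq:XY} proves the lemma.
\end{proof}

\begin{prop}\label{prop:loops}
The soup of decorated loops is legible.
\end{prop}

\begin{proof}
For a fixed curve $\Gamma$, the $\nu$-mass of the $u$ having $\Gamma+w$ as a ring does not depend on $w$. Its integral over $w$ is zero, since each $u$ has countably many rings. So this mass is zero, and by the Mecke formula a.s.\ no two points of the soup share a ring. We consider the configurations with this property for which $\sum h_j$ converges, and for which the conclusions of Corollary~\ref{cor:thin}(ii) and Lemma~\ref{lem:small} hold.

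Let $\chi(w)=w\rho(|w|)$, where $\rho\in C_c^\infty(0,1)$. This is an odd, complex valued function. We normalize $\rho$ so that the integral of $\chi$ over any half plane with $0$ on its boundary is the inner unit normal of that half plane. Let $\chi_\eps=\eps^{-2}\chi(\cdot/\eps)$. Near a point $z\notin\ell$, the function $u$ is a finite sum of smooth functions multiplied by indicators of insides of rings. Hence
\begin{equation}\label{eq:jump}
\lim_{\eps\to0}\int\chi_\eps(w)u(z+w)\,dw=J_u(z):=\zeta\sum_{\Gamma\ni z}\big(2+\re\psi_\Gamma^{-1}(z)\big)\,n_\Gamma(z),
\end{equation}
where the sum is over the rings of $u$, and $n_\Gamma$ is the inner unit normal.

For an arc $\gamma$ in $V$, let $f_\eps(z)=\int_0^1\chi_\eps(z-\gamma(t))\,dt$. For small $\eps$ this is a test function in $V$. By Corollary~\ref{cor:thin}(ii), for each $u\in\omega$ the limit \eqref{eq:jump} holds at $z=\gamma(t)$ for a.e.\ $t$. Lemma~\ref{lem:small} bounds $(h_j,f_\eps)$ by a summable sequence, uniformly in $\eps\le1$. By dominated convergence,
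\begin{equation}\label{eq:read}
\lim_{\eps\to0}(h,f_\eps)=\sum_{u\in\omega}\int_0^1J_u(\gamma(t))\,dt ,
\end{equation}
the sum being taken scale by scale.

Suppose that $\omega$ and $\omega'$ have the same sum on $V$, and let $u\in\omega_V$. Some ring $\Gamma$ of $u$ meets $V$. Apply \eqref{eq:read} to the arcs $\gamma$ contained in $\Gamma\cap V$. Two distinct analytic Jordan curves meet in a finite set, so in either configuration only a ring equal to $\Gamma$ can contribute. For $\omega$ the result is non-zero when $\gamma$ is short. Hence $\Gamma$ is a ring of some $u'\in\omega'$, which is unique. Since $\gamma$ is arbitrary,
\[
\zeta\big(2+\re\psi_\Gamma^{-1}\big)=\zeta'\big(2+\re(\psi'_\Gamma)^{-1}\big)
\]
on $\Gamma\cap V$, where the primes refer to $u'$. By analyticity this holds on all of $\Gamma$.

Both brackets are positive, so $\zeta=\zeta'$. By the maximum principle, $\psi_\Gamma^{-1}$ and $(\psi'_\Gamma)^{-1}$ have the same real part inside $\Gamma$, so they differ there by a constant. Both map the inside of $\Gamma$ onto $r_0\D$, so the constant is $0$. Thus $\psi_\Gamma=\psi'_\Gamma$ on $r_0\D$, and hence on $\D$. This means that $u=u'$. By symmetry $\omega_V=\omega'_V$.
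\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loops}]
Let $h^D$ be the sum of the soup in $D$. We have seen that it is symmetric and non-Gaussian, and has all moments. Conformal maps send soups to soups, which gives (i). For a M\"obius map between discs the identity in law holds for distributions on $\C$, because the Poisson integral is defined for all bounded test functions.

For the bound in (ii), note that
\[
\E(h^D,f)^2\le\|F\|_\infty^2\iint\mu_D(\ell\text{ surrounds }z\text{ and }w)\,|f(z)||f(w)|\,dz\,dw .
\]
To estimate the kernel we may take $D=\D$, $z=0$ and $w=t\in(0,1)$. A loop surrounding $t$ meets $[t,1)$, and $\CR(0,\D\setminus[t,1))=4t/(1+t)^2\ge t$. By \eqref{eq:CR} the kernel is at most $c_0\log(1/t)$, which is a constant multiple of $G_\D(0,t)$.

Let $U\subset D$ be a Jordan domain. A loop in $\overline U$ surrounds some rational point $z\in U$. Choose Jordan domains $U_n$ decreasing to $\overline U$. By Carath\'eodory's kernel theorem $\CR(z,U_n)\to\CR(z,U)$, so \eqref{eq:CR} gives $\mu(\ell\subset\overline U,\ \ell\not\subset U)=0$. Now Proposition~\ref{prop:loops} and Lemma~\ref{lem:legible} give (iii). They also give (iv), since each $u$ is bounded and is harmonic off the null set $K_u$. The last assertion follows by taking $U$ to be a disc, with $W=\C$ for condition (ii) of Definition~\ref{def:dm}.
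\end{proof}

\subsection{Spheres}

For Theorem~\ref{thm:spheres} no decoration is needed, since a sphere is determined by any cap. Let $d\ge2$ and $b(x)=(1-|x|^2)_+^{1/8}$. Let $\nu$ be the law of $u=\zeta T_Bb$, where $\zeta$ is a uniform sign and $B=z+\rho\B$ has intensity $\rho^{-d-1}dz\,d\rho$. We take $K_u=\partial B$ and $D=\B$. The bounds \eqref{eq:size} are immediate, and $\nu$ is invariant under rotations and under every $T_{B'}$.

\begin{prop}\label{prop:spheres}
The soup of spheres is legible.
\end{prop}

\begin{proof}
Let $\Theta$ belong to a countable base of open caps of the unit sphere. For $p=(a,r)$, let $S_p$ be the sphere with centre $a$ and radius $r$, and put
\[
x_u(p)=\int_\Theta u(a+r\theta)\,d\theta .
\]
We claim that for $u$ at scale $j$,
\begin{equation}\label{eq:holder}
|x_u(p)|\le CR^{d/2},\qquad|x_u(p)-x_u(p')|\le CR^{d/2}\eps^{3/8},\qquad\eps=|p-p'|/R,
\end{equation}
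in two situations. In the first, $p$ and $p'$ lie in a compact box $P\subset\R^d\times(0,\infty)$, $j$ is large, and $C$ depends only on $P$. In the second, $u$ and $p$ are fixed with $S_p\ne K_u$, the point $p'$ is near $p$, and $C$ may depend on $u$ and $p$.

The set of $\theta$ with $a+r\theta\in B$ has measure $O(R^{d-1})$. This gives the first bound, and lets us assume that $\eps$ is small. Call $\theta$ bad if $\dist(a+r\theta,K_u)\le\sqrt\eps R$. If $z=a$ there are no bad $\theta$. Otherwise, let $\alpha$ be the angle between $\theta$ and $z-a$. Then $|a+r\theta-z|^2$ is an affine function of $\cos\alpha$ with slope $-2r|z-a|$, and in the first situation $|z-a|\ge r/2$ if any $\theta$ is bad. So for bad $\theta$, the value of $\cos\alpha$ lies in an interval of length $C\sqrt\eps R^2$, and $\alpha$ lies in an interval of length $C\eps^{1/4}R$. As also $\alpha\le CR$, the bad set has measure at most $C\eps^{1/4}R^{d-1}$.

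When $p$ is replaced by $p'$, the integrand changes by at most $CR^{1-d/2}\eps^{1/8}$ on the bad set. For other $\theta$ it changes only if $a+r\theta\in B$, and then by at most $CR^{1-d/2}\eps\cdot(\sqrt\eps)^{-7/8}$. Adding the two contributions proves \eqref{eq:holder}.

Let $H_j(p)$ be the sum of $x_u(p)$ over the $u\in\omega$ at scale $j$. For $p\in P$ and large $j$, the $u$ with $x_u(p)\ne0$ have $\nu_j$-mass $O(R^{1-d})$. For even $n$, the $n$th cumulant of $H_j(p)-H_j(p')$ is therefore at most
\[
C_nR^{1-d}\big(R^{d/2}\eps^{3/8}\big)^n\le C_n\big(R^{1/8}|p-p'|^{3/8}\big)^n .
\]
The odd cumulants vanish, so the $n$th moment obeys the same bound. Similarly $\E H_j(p)^2\le CR$. By Kolmogorov's criterion, $\E\|H_j\|_{C^{1/4}(P)}\le CR^{1/8}$. Thus a.s., for every $\Theta$ and $P$, a tail of the series $H=\sum_jH_j$ converges in $C^{1/4}(P)$.

The finitely many remaining $u$ are covered by the second situation in \eqref{eq:holder}, unless $K_u=S_p$. The spheres of the soup are a.s.\ distinct. Hence a.s., for all $p=(a,r)$ and all $\Theta$,
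\[
\lim_{t\downarrow0}\frac{H(a,r-t)-H(a,r)}{t^{1/8}}=
\begin{cases}
\zeta\,|\Theta|\,r^{1-d/2}(2/r)^{1/8}&\text{if }\zeta T_{a+r\B}b\in\omega,\\
0&\text{if $S_p$ is not in the soup.}
\end{cases}
\]
The function $H$ is continuous. Mollifying it in $a$ shows that $h|_V$ determines it on the open set $\{p:a+r\overline\Theta\subset V\}$. Every sphere meeting $V$ belongs to this set for some $\Theta$, so $h|_V$ determines $\omega_V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
The spheres tangent to a given sphere have zero intensity. By Proposition~\ref{prop:spheres} and Lemma~\ref{lem:legible}, the field $h$ is domain Markov with local extension. The extension is a locally finite sum of H\"older functions. We have already seen that $h$ is rotation invariant and non-Gaussian, and has all moments.

It remains to check the boundary condition. Let $f\ge0$ have bounded mass, be supported within $\delta<1/2$ of $\partial\B$, and be bounded by a fixed multiple of its radial average. For $u$ of radius $\rho$ we have $|(u,f)|\le C\rho^{d/2}$, and $\int|(u,f)|\,dz\le C\rho^{1+d/2}$ by Fubini's theorem. The centres $z$ for which $z+\rho\B$ lies in $\B$ and meets $\supp f$ have volume $O(\delta)$. Therefore
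\[
\E(h,f)^2\le C\int_0^1\rho^d\min(\rho,\delta)\,\frac{d\rho}{\rho^{d+1}}\le C\delta\log\frac1\delta ,
\]
which tends to $0$ with $\delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} O.~Angel and G.~Ray. Classification of half-planar maps. {\em Ann. Probab.} 43 (2015). arXiv:1303.6582.

\bibitem{AP} J.~Aru and E.~Powell. A characterisation of the continuum Gaussian free field in arbitrary dimensions. {\em J. \'Ec. polytech. Math.} 9 (2022). arXiv:2103.07273.

\bibitem{AW} J.~Aru and G.~Woessner. A martingale-type characterisation of the Gaussian free field and fractional Gaussian free fields. arXiv:2407.16261.

\bibitem{BPR1} N.~Berestycki, E.~Powell and G.~Ray. A characterisation of the Gaussian free field. {\em Probab. Theory Related Fields} 176 (2020), 1259--1301.

\bibitem{BPR2} N.~Berestycki, E.~Powell and G.~Ray. $(1+\eps)$ moments suffice to characterise the GFF. {\em Electron. J. Probab.} 26 (2021), no.~44.

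\bibitem{BEK} H.~Bierm\'e, A.~Estrade and I.~Kaj. Self-similar random fields and rescaled random balls models. {\em J. Theoret. Probab.} 23 (2010).

\bibitem{Bog} V.~I. Bogachev. {\em Gaussian Measures}. Amer. Math. Soc., 1998.

\bibitem{BL} K.~Burdzy and G.~F. Lawler. Nonintersection exponents for Brownian paths II. Estimates and applications to a random fractal. {\em Ann. Probab.} 18 (1990).

\bibitem{CGK} F.~Camia, A.~Gandolfi and M.~Kleban. Conformal correlation functions in the Brownian loop soup. {\em Nuclear Phys. B} 902 (2016).

\bibitem{Dob} R.~L. Dobrushin. Gaussian and their subordinated self-similar random generalized fields. {\em Ann. Probab.} 7 (1979).

\bibitem{FK} B.~Freivogel and M.~Kleban. A conformal field theory for eternal inflation? {\em J. High Energy Phys.} (2009).

\bibitem{JLQ} A.~Jego, T.~Lupu and W.~Qian. Conformally invariant fields out of Brownian loop soups. arXiv:2307.10740.

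\bibitem{LW} G.~F. Lawler and W.~Werner. The Brownian loop soup. {\em Probab. Theory Related Fields} 128 (2004), 565--588.

\bibitem{MWW} J.~Miller, S.~S. Watson and D.~B. Wilson. The conformal loop ensemble nesting field. {\em Probab. Theory Related Fields} 163 (2015).

\bibitem{Nel} E.~Nelson. The free Markoff field. {\em J. Funct. Anal.} 12 (1973).

\bibitem{Par} K.~R. Parthasarathy. {\em Probability Measures on Metric Spaces}. Academic Press, 1967.

\bibitem{Ros} J.~Rosi\'nski. Representations and isomorphism identities for infinitely divisible processes. {\em Ann. Probab.} 46 (2018).

\bibitem{Sch} O.~Schramm. Scaling limits of loop-erased random walks and uniform spanning trees. {\em Israel J. Math.} 118 (2000).

\bibitem{SW} S.~Sheffield and W.~Werner. Conformal loop ensembles: the Markovian characterization and the loop-soup construction. {\em Ann. of Math.} 176 (2012).

\bibitem{Wer} W.~Werner. The conformally invariant measure on self-avoiding loops. {\em J. Amer. Math. Soc.} 21 (2008).

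\end{thebibliography}

\end{document}
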